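\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\DEN}{\texttt{DEN REG}}
\newcommand{\WTI}{\texttt{WTI}}
\newcommand{\eps}{\epsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}

\title{\large\textbf{Ward-Takahashi Identities in Denominator Regularization:\\ A One Loop Obstruction and a Completion to All Orders}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when denominator regularization preserves the off-shell Ward-Takahashi identities of quantum electrodynamics in covariant gauges. At one loop, three conditions on the coefficient functions are necessary and sufficient for every identity except the four-photon one, which fails for every choice of these functions. We then complete the scheme by giving explicit coefficient functions for an arbitrary graph, keeping a single combined denominator and four-dimensional numerators. The completed scheme reproduces the known one loop self-energy and vertex correction. It satisfies all the identities at every loop order, both at nonzero regulator and after minimal subtraction.
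\end{abstract}

\section{Introduction}

A regulator for a gauge theory has to make the loop integrals finite without disturbing the relations that the symmetry imposes among them. In quantum electrodynamics (\texttt{QED}) these relations are the Ward-Takahashi identities (\WTI). Dimensional regularization respects them to all orders, at the price of leaving four dimensions \cite{thooft,speer74}.

Denominator regularization (\DEN) stays in four dimensions. One merges the propagators of a graph into a single denominator, raises its exponent by $\eps$, and multiplies each term by a coefficient function that equals $1$ at $\eps=0$ \cite{HdP,horowitz}. Horowitz found coefficient functions that make the one loop gauge boson self-energies transverse, and argued that gauge invariance should follow to all orders \cite{horowitz}. Bansal, Mahajan and Mishra observed that a direct application misses a term in $H\to\gamma\gamma$, and recovered it by first reducing to irreducible loop integrals \cite{bansal}. Padilla and Smith derived consistency conditions on the coefficient functions of those one loop integrals \cite{padilla}. Razanaparany computed the one loop electron self-energy and vertex correction in Feynman gauge and checked the \WTI{} between them on shell at zero momentum transfer \cite{source}. That work left open the off-shell identity, higher loops, and the role of an exceptional coefficient function that vanishes at $\eps=0$. Bath, Horowitz and Sen still describe the gauge invariance of the scheme as unresolved \cite{bath}.

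Our aim is to settle the question for \texttt{QED}. Theorem~\ref{thm:vertex} identifies all coefficient functions for which the vertex identity holds off shell. Theorem~\ref{thm:oneloop} treats every one loop amplitude and shows that no coefficient functions make the scheme gauge invariant. Theorem~\ref{thm:all}, our main result, shows that the extension defined by Eq.~\eqref{master} satisfies every \WTI{} at every loop order and can be renormalized by minimal subtraction.

Several ingredients come from earlier work. The four-photon contact term of Theorem~\ref{thm:oneloop} is familiar from unregularized calculations \cite{liang}; our point is that coefficient functions cannot remove it. Regulating a closed electron loop as a whole goes back to Pauli and Villars \cite{PV}, and on a single such loop our rule is essentially the analytic one of Breitenlohner and Mitter \cite{BM,manzoni}. Auxiliary masses shared by numerators and denominators appear in \cite{pittau,fazio}. The step taken here is to give this treatment to \emph{every cycle} of a graph, including cycles that mix electron and photon lines. This regulates all subdivergences and retains the one loop amplitudes of \cite{source}. The proofs use Hepp sectors \cite{hepp} and a flow equation of Polchinski type \cite{polchinski,KKS}.

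Section~\ref{sec:corr} relates \DEN{} to proper-time integrals, and Section~\ref{sec:one} contains the one loop results. The extension is defined in Section~\ref{sec:multi} and its identities are proved in Section~\ref{sec:wti}. Section~\ref{sec:concl} concludes. Appendices~\ref{app:A} and~\ref{app:B} establish convergence and the locality of the subtractions.

\section{Correspondence Between Denominator and Proper-Time Regularization}\label{sec:corr}

\subsection{Conventions}

We work after Wick rotation, with $\{\gamma_\mu,\gamma_\nu\}=2\delta_{\mu\nu}$ and $\int_k=\int d^4k/(2\pi)^4$. The vertex is $-ie\gamma_\mu$, and the electron and photon propagators are
\begin{equation}
S(k)=\frac{Q(k)}{k^2+m^2},\quad Q(k)=m-i\slashed k,
\qquad\text{and}\qquad
\frac{\delta_{\rho\sigma}}{k^2+\lambda^2}-(1-\xi)\frac{k_\rho k_\sigma}{(k^2+\lambda^2)^2}.
\end{equation}
We take $m>0$ and keep an infrared regulator $\lambda>0$, which does not affect the \WTI.

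Let $\Gamma^{(F,N)}$ be the sum of the one-particle irreducible (\texttt{1PI}) graphs of a given loop order $L\ge1$ with $F$ open electron lines and $N$ external photons. Its degree of divergence is $\omega=4-3F-N$. If line $o$ has incoming momentum $p_o$ and outgoing momentum $p_o'$, the \WTI{} for a photon of incoming momentum $q$ is
\begin{equation}\label{wti}
q_\mu\Gamma^{(F,N+1)}_\mu=e\sum_{o=1}^{F}\Big[\Gamma^{(F,N)}\big|_{p_o\to p_o+q}-\Gamma^{(F,N)}\big|_{p'_o\to p'_o-q}\Big].
\end{equation}
The one-photon function has $q=0$ and needs no discussion.

We recall the formal argument \cite[Sec.~7.4]{peskin}. With $D(k)=k^2+m^2$,
\begin{equation}\label{basic}
Q(k+q)\,i\slashed q\,Q(k)=D(k+q)\,Q(k)-Q(k+q)\,D(k).
\end{equation}
Cancelling denominators gives $S(k+q)(-ie\slashed q)S(k)=e[S(k+q)-S(k)]$. Each graph on the left of Eq.~\eqref{wti} arises exactly once as a graph $G^a$, obtained by attaching the extra photon to an electron propagator $a$ of a \texttt{1PI} graph $G$.

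Number the propagators along one electron line by $1,\dots,t$ and keep the photon momenta fixed. Let $A_a$ be the integrand of $G$ in which propagators $a,\dots,t$ carry the additional momentum $q$. The attachments to this line sum to
\begin{equation}\label{telescope}
e\sum_{a=1}^t(A_a-A_{a+1})=e(A_1-A_{t+1}).
\end{equation}
For an open line this is its term in Eq.~\eqref{wti}. For a closed line, $A_1$ and $A_{t+1}$ differ by a shift of the loop momentum. The argument therefore applies to any regulator that allows shifts and the cancellation of denominators.

\subsection{One Loop Integrals}

Consider a polynomial numerator $P(k)$ over denominators $D_1,\dots,D_n$, a squared denominator being listed twice. Write $\sum x_aD_a=\ell^2+\Delta$, where $\ell$ is the shifted momentum. The measure $dX=\delta(1-\sum x_a)\prod dx_a$ has total mass $1/(n-1)!$. If $P^{[2r]}$ is the part of $P$ of degree $2r$ in $\ell$, then \DEN{} assigns the value
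\begin{equation}\label{den}
I[P]=\Gamma(n)\,\mu^{2\eps}\sum_r f_{(n,r)}(\eps)\int dX\int_\ell\frac{P^{[2r]}(\ell)}{(\ell^2+\Delta)^{n+\eps}},
\end{equation}
where the momentum integrals are continued from large $\operatorname{Re}\eps$. The $f_{(n,r)}$ are arbitrary functions, analytic near $0$, with $f_{(n,r)}(0)=1$. These labels match the vertex calculation of \cite{source}; the second label in \cite{horowitz} is $4+2r-2n$. We set
\begin{equation}
\phi_{nr}=f'_{(n,r)}(0),\qquad h_{nr}=\frac{\Gamma(n)}{\Gamma(n+\eps)}f_{(n,r)},\qquad P_r=\frac{(\partial_\ell^2)^rP|_{\ell=0}}{4^r\,r!}.
\end{equation}
In four dimensions the angular average of $P^{[2r]}$ is $(\ell^2)^rP_r/(r+1)!$. The radial integral is a Beta function, and we obtain
\begin{equation}\label{Iformula}
I[P]=\frac{\mu^{2\eps}}{16\pi^2}\sum_r h_{nr}\,\Gamma(n-2-r+\eps)\int dX\,P_r\,\Delta^{2+r-n-\eps}.
\end{equation}

Now introduce Schwinger parameters $\alpha_a=Tx_a$, with $T=\sum\alpha_a$, and define
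\begin{align}
J_j[P]&=\mu^{2\eps}\int_0^\infty d^n\alpha\;T^{\eps-j}\int_kP\,e^{-\sum\alpha_aD_a}\nonumber\\
&=\frac{\mu^{2\eps}}{16\pi^2}\sum_r\Gamma(n-2-r-j+\eps)\int dX\,P_r\,\Delta^{2+r+j-n-\eps}.\label{Jformula}
\end{align}
Thus $J_0$ is \DEN{} with all $h_{nr}=1$. In general,
\begin{equation}\label{IminusJ}
I[P]=J_0[P]+\sum_r h_{nr}'(0)\,\mathrm{Res}_r+\mathcal O(\eps),\qquad h'_{nr}(0)=\phi_{nr}-\psi(n).
\end{equation}
Here $\mathrm{Res}_r$ is the residue at $\eps=0$ of the $r$th term of $J_0[P]$, and $\psi=\Gamma'/\Gamma$.

The Gaussian integrals in $J_j$ are shift invariant. A factor $D_a$ in the numerator acts on the exponential as $-\partial/\partial\alpha_a$. Integrating by parts at large $\operatorname{Re}\eps$ gives
\begin{equation}\label{cancel1}
J_0[D_aP]=J_0[P]\big|_{D_a\text{ omitted}}+\eps J_1[P].
\end{equation}
Apply this to Eq.~\eqref{basic} and use $Q(k)-Q(k+q)=i\slashed q$. Each attachment then yields the two terms of the formal argument and a remainder:
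\begin{equation}\label{remainder}
J_0[\cdots Q(k+q)\,i\slashed q\,Q(k)\cdots]=(\text{terms with a cancelled denominator})+\eps J_1[\cdots i\slashed q\cdots].
\end{equation}

\section{One Loop Denominator Regularization in Quantum Electrodynamics}\label{sec:one}

\subsection{Electron Self-Energy and Vertex Correction}

Let $p'=p+q$. The self-energy and the vertex correction are
\begin{align}
\Sigma(p)&=e^2\sum_d I\big[\gamma_\rho Q(p-k)\gamma_\sigma\,d_{\rho\sigma}\big],\\
\Lambda_\mu(p',p)&=-e^2\sum_d I\big[\gamma_\rho Q(p'-k)\gamma_\mu Q(p-k)\gamma_\sigma\,d_{\rho\sigma}\big].
\end{align}
The sums run over $d_{\rho\sigma}=\delta_{\rho\sigma}$, with one photon denominator, and $d_{\rho\sigma}=-(1-\xi)k_\rho k_\sigma$, with two. The \WTI{} requires the vanishing of
\begin{equation}
\mathcal E=iq_\mu\Lambda_\mu(p',p)-\Sigma(p')+\Sigma(p).
\end{equation}

\begin{theorem}\label{thm:vertex}
(i) In Feynman gauge and at fixed small $\eps>0$, we have $\mathcal E=0$ for all $p,p'$ if and only if
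\begin{equation}\label{exact}
f_{(3,0)}=\Big(1+\frac\eps2\Big)f_{(2,0)},\qquad f_{(3,1)}=(1-\eps)\Big(1+\frac\eps2\Big)f_{(2,0)}.
\end{equation}
(ii) For every $\xi$ and all coefficient functions,
\begin{equation}\label{limitdefect}
\lim_{\eps\to0}\mathcal E=\frac{e^2\,i\slashed q}{16\pi^2}\Big[\Big(\phi_{31}-\phi_{20}+\frac12\Big)-(1-\xi)\Big(\phi_{42}-\phi_{31}-\frac16\Big)\Big].
\end{equation}
\end{theorem}

\begin{proof}
A hat denotes the choice $h_{nr}=1$. By Eq.~\eqref{remainder},
\begin{equation}\label{Ehat}
\hat{\mathcal E}=-e^2\eps\sum_dJ_1[\gamma_\rho\,i\slashed q\,\gamma_\sigma d_{\rho\sigma}]
=2e^2\eps\,i\slashed q\,J_1[1]+(1-\xi)e^2\eps\,J_1[\slashed k\,i\slashed q\,\slashed k],
\end{equation}
where the last two integrals have $n=3$ and $n=4$.

(i) Set $\xi=1$. Let $z$ be the Feynman parameter of the photon and put $w=xp+yp'$. Eq.~\eqref{Iformula} gives
\begin{align}
\Sigma&=\frac{e^2\mu^{2\eps}}{16\pi^2}\,h_{20}\,\Gamma(\eps)\int_0^1dz\,\frac{2iz\slashed p+4m}{[z(1-z)p^2+(1-z)m^2+z\lambda^2]^{\eps}},\label{Sigma}\\
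\Lambda_\mu&=\frac{e^2\mu^{2\eps}}{16\pi^2}\int dX\Big[\frac{2h_{31}\Gamma(\eps)}{\Delta^{\eps}}\gamma_\mu-\frac{h_{30}\Gamma(1+\eps)}{\Delta^{1+\eps}}\gamma_\rho Q(p'-w)\gamma_\mu Q(p-w)\gamma_\rho\Big],\label{Lambda}
\end{align}
with $\Delta=xzp^2+yzp'^2+xyq^2+(1-z)m^2+z\lambda^2$. The first term of $\Lambda_\mu$ equals $2e^2h_{31}\gamma_\mu J_1[1]$. Combining this with Eq.~\eqref{Ehat}, we find
\begin{equation}
\mathcal E=(h_{30}-h_{20})\big[\hat\Sigma(p')-\hat\Sigma(p)\big]+2e^2\big[h_{31}-(1-\eps)h_{30}\big]\,i\slashed q\,J_1[1].
\end{equation}
The Dirac trace removes the second term, and $\tr\hat\Sigma(p)$ is strictly decreasing in $p^2$. Also $J_1[1]>0$. Hence $\mathcal E$ vanishes identically exactly when $h_{30}=h_{20}$ and $h_{31}=(1-\eps)h_{30}$, which is Eq.~\eqref{exact}.

(ii) We need three further numerators:
\begin{itemize}
\item $\slashed kQ(p-k)\slashed k$ has $P_1=2m+i(1+3x)\slashed p$, where $x$ is the electron parameter;
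\item $\slashed kQ(p'-k)\gamma_\mu Q(p-k)\slashed k$ has quartic part $-(\ell^2)^2\gamma_\mu$, so $P_2=-6\gamma_\mu$;
\item $\slashed k\slashed q\slashed k$ has $P_1=-\slashed q$.
\end{itemize}
In units of $e^2/16\pi^2$, the nonzero residues are therefore
\begin{equation}
\begin{array}{c|ccc}
(n,r)&(2,0)&(3,1)&(4,2)\\\hline
\Sigma& i\slashed p+4m&-(1-\xi)(i\slashed p+m)&\\
\Lambda_\mu&&\gamma_\mu&-(1-\xi)\gamma_\mu
\end{array}
\end{equation}
and $\hat{\mathcal E}\to i\slashed q\,[1-(1-\xi)/6]$. Eq.~\eqref{IminusJ}, with $\psi(3)-\psi(2)=\frac12$ and $\psi(4)-\psi(3)=\frac13$, now gives Eq.~\eqref{limitdefect}.
\end{proof}

Take $f_{(2,0)}=(4\pi)^\eps\Gamma(2+\eps)$ as in \cite{source}. With Eq.~\eqref{exact}, the terms written $\ell^2-2\Delta^2$ in the on-shell numerator of that paper contribute $(1-\eps)\Gamma(\eps)+\Gamma(1+\eps)=\Gamma(\eps)$. This reproduces its form factors with no exceptional function.\footnote{Literal substitution of the functions $f_{(3,1)}$ and $g_{(3,1)}$ listed in \cite{source} gives $2\Gamma(\eps)/(2+\eps)+\mathcal O(\eps)$ instead. This differs by $-\frac12$ from the integrand of $F_1$ displayed there. The displayed expression is the one that obeys the \WTI.} The minimal functions of \cite{horowitz} have $\phi_{31}=\phi_{20}$, so they violate the identity in Feynman gauge by $e^2i\slashed q/32\pi^2$.

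\subsection{Closed Electron Loops and the Remaining Identities}

Let $\Pi_{\mu_1\dots\mu_N}$ be the $N$-photon vertex of the effective action $-\operatorname{Tr}\ln(\slashed\partial+ie\slashed A+m)$, and put
\[
\mathcal T_{\mu\nu\rho\sigma}=\delta_{\mu\nu}\delta_{\rho\sigma}+\delta_{\mu\rho}\delta_{\nu\sigma}+\delta_{\mu\sigma}\delta_{\nu\rho}.
\]

\begin{theorem}\label{thm:oneloop}
(i) For every choice of coefficient functions and all external momenta,
\begin{equation}\label{lbl}
\lim_{\eps\to0}q_\mu\Pi_{\mu\nu\rho\sigma}=\frac{e^4}{12\pi^2}\,q_\mu\mathcal T_{\mu\nu\rho\sigma}.
\end{equation}
The four-photon \WTI{} therefore always fails in the scheme \eqref{den}.

(ii) All other one loop identities hold as $\eps\to0$, in every covariant gauge, if and only if
\begin{equation}\label{three}
\phi_{21}=\phi_{20}-1,\qquad\phi_{31}=\phi_{20}-\tfrac12,\qquad\phi_{42}=\phi_{20}-\tfrac13.
\end{equation}
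\end{theorem}

\begin{proof}
A violation can come only from the residue terms in Eq.~\eqref{IminusJ} or from the remainders in Eq.~\eqref{remainder}. The numerator of a remainder has degree two less than that of $G^a$. By Eq.~\eqref{Jformula}, the remainder tends to zero if $\omega(G^a)<0$, and to a constant tensor contracted with $q$ if $\omega(G^a)=0$.

(i) Here $\omega=0$, so the residues are constant tensors as well. We first compute $\Pi$ at zero external momenta. For constant $A$,
\[
\det[i(\slashed k+e\slashed A)+m]=[(k+eA)^2+m^2]^2.
\]
The integrands of the six box graphs, which share the denominator $D^4$, thus sum to $-2e^4\partial_\mu\partial_\nu\partial_\rho\partial_\sigma\ln D$. The angular average of these four derivatives is $\frac1{24}\mathcal T_{\mu\nu\rho\sigma}(\partial^2)^2\ln D$. In four dimensions,
\begin{equation}
\partial^2\ln D=\frac4D+\frac{4m^2}{D^2},\qquad\partial^2\frac1D=-\frac{8m^2}{D^3},\qquad\partial^2\frac1{D^2}=\frac8{D^3}-\frac{24m^2}{D^4},
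\end{equation}
so $(\partial^2)^2\ln D=-96m^4/D^4$. The averaged numerator is therefore the constant
\begin{equation}\label{avg}
8e^4m^4\,\mathcal T_{\mu\nu\rho\sigma}.
\end{equation}
Both $f_{(4,1)}$ and $f_{(4,2)}$ multiply zero, and
\begin{equation}
\Pi_{\mu\nu\rho\sigma}(0)=\frac{e^4f_{(4,0)}(\eps)}{2\pi^2(2+\eps)(3+\eps)}\Big(\frac{\mu^2}{m^2}\Big)^{\eps}\mathcal T_{\mu\nu\rho\sigma}\longrightarrow\frac{e^4}{12\pi^2}\mathcal T_{\mu\nu\rho\sigma}.
\end{equation}
The pole of $\Pi$ does not depend on the momenta, so it vanishes. The limit of $\Pi$ is continuous in the momenta because $\Delta\ge m^2$. By the first paragraph it obeys $q_\mu\Pi_{\mu\nu\rho\sigma}=q_\mu t_{\mu\nu\rho\sigma}$ for a constant $t$. Scaling all momenta to zero identifies $t$ with $\Pi(0)$.

(ii) Suppose the left side of Eq.~\eqref{wti} has $\omega<0$. It then has no residue, and the remainders tend to zero. The only divergent function that can occur on the right is $\Lambda_\mu$, whose constant residues cancel in the difference. These identities always hold. Photon amplitudes with odd $N$ vanish by Furry's theorem, since reversing the loop changes only the sign of the numerator.

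There remain the vertex identity, covered by Eq.~\eqref{limitdefect}, and the vacuum polarization $\Pi_{\mu\nu}=-e^2I[\tr Q(k+q)\gamma_\mu Q(k)\gamma_\nu]$. With $\Delta=m^2+x(1-x)q^2$, its numerator has
\[
P_1=4\delta_{\mu\nu},\qquad P_0=4\Delta\delta_{\mu\nu}-8x(1-x)(q^2\delta_{\mu\nu}-q_\mu q_\nu).
\]
Consequently
\begin{align}
q_\mu\Pi_{\mu\nu}&=\frac{e^2\mu^{2\eps}}{4\pi^2}\,q_\nu\,\Gamma(\eps)\Big(\frac{h_{21}}{1-\eps}-h_{20}\Big)\int_0^1dx\,\Delta^{1-\eps}\nonumber\\
&\longrightarrow\frac{e^2}{4\pi^2}\,q_\nu\,(\phi_{21}-\phi_{20}+1)\Big(m^2+\frac{q^2}6\Big).
\end{align}
This vanishes for the ratio $f_{(2,1)}/f_{(2,0)}=1-\eps$ found in \cite{horowitz}. Together with Eq.~\eqref{limitdefect} it yields Eq.~\eqref{three}.
\end{proof}

At one loop, the conditions \eqref{three} and the finite term $-e^4(A_\mu A_\mu)^2/96\pi^2$ added to the Lagrangian therefore restore all the identities.

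The obstruction is not special to Eq.~\eqref{den}. By Eq.~\eqref{avg}, it affects every rule for $P(k)/D^4$ that is linear in the polynomial $P$, is rotation invariant, and gives $\int_kD^{-4}$ its true value when the regulator is removed. The prescriptions of \cite{bansal,padilla} lie outside this class. They cancel $\ell^2$ against the denominator before regularizing, and so distinguish it from the contraction of $\ell_\mu\ell_\nu$.

\section{Denominator Regularization at Any Number of Loops}\label{sec:multi}

A second obstruction appears at two loops. Take the rainbow self-energy graph at $p=0$ in Feynman gauge, with lines $4$ and $5$ forming the inner loop. The part of its numerator without loop momenta is proportional to $m^3$. For any exponent $\nu>4$ of the combined denominator, it contributes a multiple of
\begin{equation}
\int dX\,U^{-2}\Delta^{4-\nu},\qquad U=x_4x_5+(x_4+x_5)(x_1+x_2+x_3)\le x_4+x_5.
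\end{equation}
Since $\Delta$ lies between $m^2$ and $\lambda^2$, this diverges at $x_4=x_5=0$ for every $\nu$. Raising the exponent does not regulate subdivergences.

We therefore let the coefficient functions depend on the Feynman parameters. In view of Theorem~\ref{thm:oneloop}, we also add numerator terms whose coefficient functions vanish at $\eps=0$.

\subsection{Definition}

Let $\tau_1,\tau_2,\dots$ be symbols with $\tau_b^2=1$ that anticommute with each other and with the $\gamma_\mu$. The trace of a product of $\gamma$'s and $\tau$'s is four times its component along $1$. Giving a line $a$ an \emph{auxiliary vector} $v_a=(v_a^1,v_a^2,\dots)$ means replacing
\begin{equation}\label{aux}
D_a\to D_a+v_a^2,\qquad\text{and, on an electron line,}\qquad Q\to Q-i\sum_bv_a^b\tau_b.
\end{equation}
The electron propagator becomes the inverse of $i\slashed k+m+i\sum_bv_a^b\tau_b$. Eq.~\eqref{basic} thus remains true when both propagators carry the same vector.

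A \emph{cycle} of a graph $G$ is a simple closed path, made of lines of either type. Let $\kappa$ be the number of cycles. Divide each cycle into \emph{arcs}: each of its photon lines is an arc, and so is each maximal run of consecutive electron propagators.

Give each cycle $c$ a variable $u_c\ge0$. Give each arc $b$ of each cycle its own symbol $\tau_b$ and its own sign. Set $v_a^b=\pm\sqrt{u_c}$ on the lines of that arc and $v_a^b=0$ elsewhere, so that $v_a^2=\sum_{c\ni a}u_c$.

Now average the numerator of $G$ over all the signs. In each surviving term, every $\tau_b$ occurs an even number of times on a single electron line, and anticommutation removes it. The result is a polynomial
\begin{equation}
P(u)=\sum_jP^{(j)}\prod_cu_c^{j_c}.
\end{equation}
Its coefficients contain only four-dimensional momenta and $4\times4$ Dirac matrices, and $P^{(0)}$ is the usual numerator.

For a graph with $L$ loops and $n$ denominators, we define
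\begin{equation}\label{master}
\boxed{\;
\begin{aligned}
I_G&=\mu^{2\kappa\eps}\sum_j\int dX\,f_j(x;\eps)\int_{k_1}\!\cdots\!\int_{k_L}\frac{P^{(j)}}{\big(\sum_ax_aD_a\big)^{n-|j|+\kappa\eps}},\\
f_j(x;\eps)&=\Gamma(n-|j|+\kappa\eps)\prod_c(-\eps)_{j_c}\Big(\sum_{a\in c}x_a\Big)^{\eps-j_c}.
\end{aligned}\;}
\end{equation}
Here $|j|=\sum_c j_c$ and $(y)_j=y(y+1)\cdots(y+j-1)$. The $D_a$ are the original denominators, without the $u_c$.

Put $T_c=\sum_{a\in c}\alpha_a$. Integrating over the common scale of the Schwinger parameters shows that Eq.~\eqref{master} is equivalent to
\begin{equation}\label{schwinger}
I_G=\mu^{2\kappa\eps}\int_0^\infty d\alpha\int_{k_1}\!\cdots\!\int_{k_L}W[P]\,e^{-\sum\alpha_aD_a},\qquad
W[P]=\sum_jP^{(j)}\prod_c\Big(-\frac{\partial}{\partial T_c}\Big)^{j_c}T_c^{\eps}.
\end{equation}
The two copies of a squared photon denominator lie on the same cycles. In Eq.~\eqref{schwinger} we can therefore give each photon one parameter and the numerator $\delta_{\rho\sigma}-(1-\xi)\alpha_ak_\rho k_\sigma$. We do so from now on.

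\subsection{Reduction at One Loop}

A one loop graph has a single cycle, on which $\sum x_a=1$. The $f_j$ are then independent of $x$, and
\begin{equation}
I_G=\sum_j(-\eps)_jJ_j[P^{(j)}].
\end{equation}
The self-energy has only the term $j=0$. In the vertex correction and the vacuum polarization, $Q\gamma_\mu Q$ acquires the term $u\gamma_\mu$. In Feynman gauge this adds $-2e^2\eps\gamma_\mu J_1[1]$ to $\hat\Lambda_\mu$, and it adds $4e^2\eps\delta_{\mu\nu}J_1[1]$ to $\hat\Pi_{\mu\nu}$.

These three amplitudes are therefore exactly those of ordinary \DEN{} with $h_{20}=h_{30}=1$ and $h_{21}=h_{31}=1-\eps$. The normalization of \cite{source} follows from $\mu^2\to4\pi\mu^2$.

The four-photon amplitude does change. Eq.~\eqref{avg} becomes $8e^4(m^2+u)^2\mathcal T_{\mu\nu\rho\sigma}$, so $\Pi_{\mu\nu\rho\sigma}(0)$ is now proportional to
\begin{equation}
\Gamma(2+\eps)-2\eps\,\Gamma(1+\eps)-\eps(1-\eps)\Gamma(\eps)=0.
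\end{equation}

\section{Consistency with the Ward-Takahashi Identities}\label{sec:wti}

\subsection{Setup and Minimal Subtraction}

A subgraph may be crossed by cycles of a larger graph. We therefore also define $I_G$ when the lines carry arbitrary \emph{background} vectors $v_a$, orthogonal to the directions used by the cycles of $G$. They enter $D_a$ and $P$ through Eq.~\eqref{aux}. Physical amplitudes have zero background.

Minimal subtraction is the Bogoliubov recursion
\begin{equation}\label{R}
R'I_G=\sum_{\HH}I_{G/\HH},\qquad K_G=\text{pole part of }R'I_G\text{ at }\eps=0,\qquad RI_G=R'I_G-K_G.
\end{equation}
The sum runs over all collections $\HH$, possibly empty, of vertex-disjoint proper \texttt{1PI} subgraphs with at least one loop. The integral $I_{G/\HH}$ is Eq.~\eqref{schwinger} with the following changes.
\begin{itemize}
\item Each $H\in\HH$ is contracted to a vertex with factor $-K_H$. The cycles contained in $H$ are discarded.
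\item Every other cycle $c$ of $G$ is kept, together with its factor $\mu^{2\eps}$. The sum $T_c$ runs over its uncontracted lines.
\item Where a kept cycle passes through $H$, its auxiliary vectors enter $K_H$ as background vectors, before the signs are averaged.
\end{itemize}

\begin{theorem}\label{thm:all}
The following statements hold for every covariant gauge, loop order and set of external legs, and for all Euclidean external momenta.
\begin{enumerate}
\item[(a)] The integral \eqref{master} converges absolutely for large $\operatorname{Re}\eps$ and continues meromorphically to all $\eps$.
\item[(b)] Each $K_G$ is independent of $\mu$ and is a homogeneous polynomial of degree $\omega(G)$ in the momenta, masses and background vectors. It vanishes if $\omega(G)<0$. At $\eps=0$ and zero background, the finite amplitudes $RI_G$ differ from those of minimally subtracted analytic regularization \cite{speer68} only by finite local counterterms.
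\item[(c)] The regularized amplitudes $\sum_GI_G$ and the subtracted amplitudes $\sum_GRI_G$ both satisfy Eq.~\eqref{wti} identically in $\eps$.
\end{enumerate}
\end{theorem}

Part (a) is proved in Appendix~\ref{app:A}, which also covers the integrals $I_{G/\HH}$. Part (b), proved in Appendix~\ref{app:B}, ensures that removing the regulator gives an ordinary renormalization of \texttt{QED}. Neither proof uses (c).

\subsection{Verification to All Orders}

We first show that denominators now cancel without a remainder. Let $a'$ be one of the two halves of a propagator split by the extra photon. The definition of $W$ gives
\[
\frac{\partial W[P]}{\partial\alpha_{a'}}=-W\Big[\sum_{c\ni a'}u_c\,P\Big].
\]
Hence
\begin{equation}\label{cancel}
W\Big[\Big(D_{a'}+\sum_{c\ni a'}u_c\Big)P\Big]e^{-\sum\alpha D}=-\frac{\partial}{\partial\alpha_{a'}}\Big(W[P]\,e^{-\sum\alpha D}\Big).
\end{equation}
At large $\operatorname{Re}\eps$ we may integrate over $\alpha_{a'}$ first, which leaves the value at $\alpha_{a'}=0$. Every cycle through $a'$ also contains the other half. That value is therefore precisely the regularized integrand with $a'$ omitted.

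The factor in parentheses in Eq.~\eqref{cancel} is the one produced by Eq.~\eqref{basic} after the replacement \eqref{aux}. It does not depend on the signs, so it commutes with their average. We may consequently use
\begin{equation}\label{insertS}
S(k+q)(-ie\slashed q)S(k)=e\,[S(k+q)-S(k)]
\end{equation}
inside each of our integrals. Shifts of loop momenta are also allowed, because the momentum integrals are Gaussian and the $T_c$ contain no momenta.

We now prove, for each \texttt{1PI} graph $G$ with arbitrary background and for $Y=I$, $K$ and $RI$, that
\begin{equation}\label{graphwti}
\sum_aq_\mu Y_{G^a,\mu}=e\sum_o\Big[Y_G\big|_{p_o\to p_o+q}-Y_G\big|_{p_o'\to p_o'-q}\Big].
\end{equation}
The sum on the left runs over all electron propagators of $G$, and both halves of $a$ inherit its background. We use induction on the number of loops.

A cycle, an arc or a \texttt{1PI} subgraph of $G^a$ contains either both halves of $a$ or neither. These objects are therefore in bijection with those of $G$, and we can treat each collection $\HH$ in Eq.~\eqref{R} separately.

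If some $H\in\HH$ has two or more open electron lines, then $K_H$ and all $K_{H^a}$ vanish by (b). Such a collection contributes nothing to either side. For any other collection, the photon can be attached in three ways.
\begin{enumerate}
\item It is attached to an uncontracted propagator. Then Eq.~\eqref{insertS} applies.
\item It is attached inside an $H$ with no open electron line. By induction, $\sum_{a\in H}q_\mu K_{H^a,\mu}=0$.
\item It is attached inside an $H$ with one open electron line. Write $K_H(k)$ for the value at incoming electron momentum $k$, with the photon momenta fixed. By induction,
\[
\sum_{a\in H}q_\mu K_{H^a,\mu}=e\,[K_H(k+q)-K_H(k)].
\]
\end{enumerate}
In the last two cases the induction hypothesis applies because $H$ has fewer loops than $G$ and its background is arbitrary.

Each electron line of $G/\HH$ is a product of constant vertices, propagators and factors $-K_H$. Attaching the photon to a factor $Z(k)$ of either of the last two kinds replaces it by $e[Z(k+q)-Z(k)]$ and adds $q$ to all later factors. The sum along the line telescopes as in Eq.~\eqref{telescope}. A closed line gives zero after a shift of its loop momentum, and an open line gives its term in Eq.~\eqref{graphwti}.

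The empty collection proves Eq.~\eqref{graphwti} for $I$. It is the only collection at one loop, which starts the induction. Summing over $\HH$ proves the identity for $R'I$ at large $\operatorname{Re}\eps$, and analytic continuation extends it to all $\eps$. Its pole part is the identity for $K$, and subtracting gives the identity for $RI$. This closes the induction. Summing over $G$ proves (c). \hfill$\Box$

\section{Conclusions}\label{sec:concl}

In its original form, \DEN{} can be tuned to satisfy the off-shell identity between the vertex and the self-energy, and in Feynman gauge Eq.~\eqref{exact} makes that identity exact in $\eps$. The scheme is nevertheless not gauge invariant. It violates the four-photon identity by a fixed amount for all coefficient functions, and at two loops it leaves subdivergences unregulated.

Eq.~\eqref{master} removes both defects. It keeps the one loop self-energy and vertex correction of \cite{source} and satisfies every \WTI{} at every order, before and after minimal subtraction. Coefficient functions that vanish at $\eps=0$ are unnecessary for the vertex, but in the extended scheme they are what restores gauge invariance in light-by-light scattering.

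We have kept $\lambda>0$ and have not studied infrared limits. The subtraction terms $K_H$ depend on the auxiliary vectors, so at $\eps\ne0$ they are defined graph by graph and are not counterterms of the original Lagrangian. Non-Abelian and chiral gauge theories are not covered by our proof.

\appendix

\section{Convergence and Analytic Continuation}\label{app:A}

Let $\zeta$ denote collectively the external momenta, masses and background vectors. Write $D_a=k_a^2+m_a^2$, where $m_a^2$ includes the background.

\begin{lemma}\label{lem:hepp}
Take a connected graph with $n$ lines and a finite list of nonempty sets $c$ of lines, such that every cycle contains a set from the list. Let $P$ be a polynomial in the loop momenta, in $\alpha$ and in $\zeta$. For $0<s\le\infty$ and integers $j_c$, put
\[
\mathcal J^s=\int_{[0,s]^n}d\alpha\prod_cT_c^{\eps-j_c}\int_{k_1}\!\cdots\!\int_{k_L}P\,e^{-\sum\alpha_aD_a}.
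\]
This converges absolutely for large $\operatorname{Re}\eps$. It continues meromorphically, with poles in a discrete set independent of $s$ and $\zeta$. Locally uniformly in $\eps$ away from that set:
\begin{enumerate}
\item[(i)] for $s<\infty$, $\mathcal J^s$ is entire in $\zeta$, and it and each of its derivatives with respect to the $m_a^2$ are polynomially bounded for real $\zeta$;
\item[(ii)] for real $\zeta$ with $m,\lambda>0$, $\mathcal J^s\to\mathcal J^\infty$ as $s\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Gaussian integration gives
\[
U^{-d}\,\tilde P(\alpha,\zeta)\exp\Big(-V/U-\sum\alpha_am_a^2\Big),
\]
with $d$ an integer and $\tilde P$ a polynomial. Here $U$ and $V$ are the Symanzik polynomials. Their monomials are the products of the $\alpha_a$ outside a spanning tree and a spanning two-forest, respectively, and $V\ge0$ for real momenta.

Consider the sector $\alpha_1\le\dots\le\alpha_n$; the others are treated alike. Put $\alpha_a=t_at_{a+1}\cdots t_n$, with $t_n\le s$ and all other $t_a\le1$. Let $G_a$ consist of the lines $1,\dots,a$. Let $L_a$ be its number of loops and $\kappa_a$ the number of listed sets that it contains.

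A forest omits at least $L_a$ lines of $G_a$, so $U$ and $V$ are divisible by $\prod t_a^{L_a}$. The spanning tree built greedily from line $1$ upward omits exactly $L_a$ lines of every $G_a$. Thus $U=\prod t_a^{L_a}(1+\cdots)$, where the dots denote a polynomial with nonnegative coefficients. Likewise $T_c=\alpha_{\max c}(1+\cdots)$. Including the Jacobian, the integrand is
\begin{equation}
\prod_at_a^{\nu_a-1+\kappa_a\eps}\;\Phi(t,\zeta,\eps),\qquad\nu_a\in\mathbb Z.
\end{equation}
The function $\Phi$ is smooth in $t$ up to the boundary and entire in $\zeta$ and $\eps$. For real $\zeta$, each of its derivatives is bounded by a polynomial in $|\zeta|$ and $t_n$, times $\exp(-t_n\min_am_a^2)$.

If $\kappa_a=0$, then $G_a$ has no cycle, so $L_a=0$ and $\nu_a=a>0$. All the $t_a$ integrals therefore converge for large $\operatorname{Re}\eps$. Bounding $|P|$ by a positive polynomial gives absolute convergence jointly in $\alpha$ and the loop momenta.

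Repeated integration by parts in the $t_a$ with $\kappa_a>0$ gives the continuation. Poles occur only where some $\nu_a+\kappa_a\eps$ is a nonpositive integer. The continued expression consists of convergent integrals of derivatives of $\Phi$, so (i) and (ii) follow from the stated bounds.
\end{proof}

Applied to Eq.~\eqref{schwinger}, the lemma proves Theorem~\ref{thm:all}(a). It also applies to $I_{G/\HH}$. Indeed, each $H$ is connected, so every cycle of $G/\HH$ is the uncontracted part of some kept cycle of $G$.

\section{Locality of the Subtractions}\label{app:B}

We prove Theorem~\ref{thm:all}(b). A superscript $s$ means that the parameters of all uncontracted lines are restricted to $[0,s]$, with the $K_H$ unchanged. We show by induction on the number of lines that $K_G$ is a polynomial as stated, and that $RI_G^s=R'I_G^s-K_G$ is holomorphic at $\eps=0$ for every $s$ and every background.

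For a connected graph that is not \texttt{1PI}, define $RI^s$ by summing over all collections of vertex-disjoint \texttt{1PI} subgraphs. Each cycle and each such subgraph lies in one maximal \texttt{1PI} part. Hence $RI^s$ is the product of the values for these parts, the remaining vertices, and the truncated propagators that join them.

\paragraph{The flow equation.}
For a smooth function $g$ on $[0,\infty)$ that decreases rapidly with all its derivatives, set
\begin{equation}
\langle\rho_\eps,g\rangle=\frac{(-1)^M}{\Gamma(M-\eps)}\int_0^\infty du\,u^{M-1-\eps}g^{(M)}(u),
\end{equation}
where $M$ is any nonnegative integer larger than $\operatorname{Re}\eps$. This is independent of $M$ and entire in $\eps$. It satisfies
\[
\langle\rho_0,g\rangle=g(0),\qquad\langle\rho_\eps,u^je^{-uT}\rangle=(-\eps)_jT^{\eps-j}.
\]
Thus $W[P]$ is obtained by pairing $P(u)e^{-\sum u_cT_c}$ with one $\rho_\eps$ for each cycle.

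Differentiating $R'I_G^s$ with respect to $s$ sets the parameter of one uncontracted line $a$ equal to $s$. The collections that leave $a$ uncontracted are exactly the collections in $G\setminus a$, and the cycles that avoid $a$ are exactly the cycles of $G\setminus a$. For the cycles through $a$ we use $\rho_\eps$, so that their auxiliary vectors become a background for $G\setminus a$. At large $\operatorname{Re}\eps$ this gives
\begin{equation}\label{flow}
\partial_sR'I_G^s=\sum_a\Big\langle\prod_{c\ni a}\mu^{2\eps}\rho_\eps(u_c),\ \int_ke^{-s(D_a+\sum_{c\ni a}u_c)}\;\overline{\mathcal N_a\cdot RI^s_{G\setminus a}}\Big\rangle.
\end{equation}
Here $k$ and $\mathcal N_a$ are the momentum and numerator of line $a$. The dot rejoins that line to the graph, and the bar averages over the signs of the cycles through $a$.

After this average, the numerators are polynomials in the $u_c$. By Lemma~\ref{lem:hepp}(i), the barred factor and its $u$-derivatives are polynomially bounded in $k$ and $u$. The exponential then makes all integrals in Eq.~\eqref{flow} converge, and the equation continues in $\eps$.

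By induction, the barred factor is holomorphic in a small disc about $\eps=0$. When $G$ has one loop this needs no hypothesis, because $G\setminus a$ is a tree. The bounds on the boundary circle hold throughout the disc by the maximum principle. Therefore $\partial_sR'I_G^s$ is holomorphic at $\eps=0$.

It follows that the pole part of $R'I_G^s$ does not depend on $s$. By Lemma~\ref{lem:hepp}(ii) it equals $K_G$. In particular, $RI_G^s$ is holomorphic at $\eps=0$.

\paragraph{Scaling.}
Computing $K_G$ at finite $s$ shows that the coefficient of each power of $1/\eps$ is entire in $\zeta$ and polynomial in $\ln\mu$. Since the $K_H$ are homogeneous and independent of $\mu$, dimensional analysis gives
\begin{equation}\label{scaling}
R'I_G^s(\zeta;\mu)=\sigma^{-\omega(G)}R'I_G^{s/\sigma^2}(\sigma\zeta;\sigma\mu),\qquad\sigma>0.
\end{equation}
A Taylor coefficient $\chi$ of $K_G$, of degree $d$ in $\zeta$, thus obeys
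\[
\chi(\ln\mu)=\sigma^{d-\omega(G)}\chi(\ln\mu+\ln\sigma).
\]
A polynomial with this property vanishes if $d\neq\omega(G)$ and is constant if $d=\omega(G)$. This completes the induction.

\paragraph{Comparison with analytic regularization.}
Let $\mathcal A_G^s$ be $RI_G^s$ at $\eps=0$ and zero background. Since $\rho_0$ evaluates at $u=0$, Eq.~\eqref{flow} becomes
\begin{equation}\label{flow0}
\partial_s\mathcal A_G^s=\sum_a\int_ke^{-sD_a}\,\mathcal N_a\cdot\mathcal A^s_{G\setminus a},
\end{equation}
in which the regulator no longer appears.

Analytic regularization uses the weight $\prod_a(\mu^2\alpha_a)^\eps$ and no auxiliary vectors. Lemma~\ref{lem:hepp} applies to it, the listed sets being the single lines. The two preceding paragraphs also apply, with the pairing in Eq.~\eqref{flow} replaced by the factor $(\mu^2s)^\eps$, and they allow arbitrary homogeneous polynomial vertices. Its minimally subtracted amplitudes $\mathcal B_G^s$ at $\eps=0$ therefore obey Eq.~\eqref{flow0} as well.

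We claim that there are finite homogeneous polynomials $C_G$ of degree $\omega(G)$ such that
\begin{equation}\label{finite}
\mathcal A_G^s=C_G+\sum_\HH\mathcal B^s_{G/\HH},
\end{equation}
where each $H\in\HH$ is now replaced by the vertex $C_H$. Assume this for graphs with fewer lines. By Eq.~\eqref{flow0}, $\mathcal A_G^s$ and the sum over $\HH$ have the same $s$-derivative. Their difference is thus independent of $s$. It is also entire in $\zeta$, polynomial in $\ln\mu$, and scales as in Eq.~\eqref{scaling}. The scaling argument shows that it is a polynomial $C_G$ of the required kind. Letting $s\to\infty$ in Eq.~\eqref{finite} completes the proof. \hfill$\Box$

\end{document}
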